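\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}

\title{On the Price of Sybil-Proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Sybil-proof combinatorial auction loses a polynomial factor of social welfare, even if it is randomized and its incentives only have to hold in expectation. When the efficient allocation has $k$ winners, no Sybil-proof mechanism with voluntary participation and without subsidies guarantees more than an $O(1/\sqrt{k})$ fraction of the optimal welfare. For $m$ items, this rules out any guarantee better than $m^{-2/5+o(1)}$. The result needs no assumption of determinism, symmetry or independence, and places no limit on computation.

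The order $\sqrt{k}$ cannot be improved. The impossibility persists when the designer knows the highest value in the market, and in that setting a simple lottery obtains a $1/\sqrt{k}$ fraction of the optimum.
\end{abstract}

\section{Introduction}

A seller who cannot verify identities has to expect that one buyer may stand behind several bids. A mechanism is \emph{Sybil-proof}, or false-name-proof, if a single truthful bid is always at least as good for the buyer as any collection of bids. The requirement is natural for online markets, and it is hard to avoid on permissionless blockchains, where an identity is just a key.

For one good, the consequences are now well understood. \citet{pan2024} prove that the second price auction is the only symmetric, non-wasteful mechanism that is truthful and Sybil-proof. Randomization therefore adds nothing, but the mechanism that remains is efficient.

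Many markets, however, sell goods that are worth more together than apart: adjacent spectrum licenses, the links of a route, or access to several parts of a blockchain's state. Here the Vickrey--Clarke--Groves (VCG) mechanism can be manipulated. A buyer splits her bundle between two identities, and each identity pays little because the other has already displaced the competition. \citet{yokoo2004} show that no Sybil-proof mechanism is efficient in this setting.

The question that matters for design is how much welfare has to be given up. Earlier answers concern deterministic mechanisms with additional structure \citep{iwasaki2010}, and there is good reason to hope that lotteries escape them. The attack just described needs both identities to win at the same time, and a randomized mechanism can make that event rare, or exclude it, while still serving each identity often. To our knowledge, even a constant welfare guarantee had not been ruled out for randomized mechanisms.

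Our main result, Theorem~\ref{thm:main}, rules this out by a wide margin. For every Sybil-proof mechanism with voluntary participation and without subsidies, there is a profile with at most $k$ efficient winners on which the mechanism obtains an $O(1/\sqrt{k})$ fraction of the optimal welfare. The construction uses about $k^{5/4}$ items, so the loss with $m$ items is at least $m^{2/5-o(1)}$ (Corollary~\ref{cor:items}). Since VCG loses nothing, the whole loss is due to Sybils. The theorem applies even if the designer knows the highest value, and in that setting it is tight up to a constant factor (Theorem~\ref{thm:upper}).

The proof rests on two observations. First, a bidder can submit a large crowd of losing bids at almost no cost. This lets her make her own items indistinguishable from those of many small bidders, and so inherit whatever the mechanism offers them. Second, two bids that jointly displace the competition must pay about half of the value they receive, \emph{however their allocations are correlated}. Otherwise each of many mutually conflicting bidders could profit by splitting in two. Together, the observations force the payoff of a bidder to grow quadratically in her value. If small bidders of value $1$ are served with probability $1/\alpha$, a bidder of value $r$ must then obtain a payoff of order $r^2/\alpha$. Her payoff cannot exceed $r$, and we can take $r$ of order $\sqrt{k}$.

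\subsection{Related Work}

The study of false-name bids in combinatorial auctions goes back to \citet{yokoo2004}, who also show that VCG is false-name-proof when the surplus function is concave over bidders. Submodular valuations do not suffice for this \citep{lehmann2006}. Closest to our question, \citet{iwasaki2010} bound the worst-case fraction of welfare by $2/(m+1)$ for deterministic mechanisms under further assumptions, notably independence of irrelevant goods. Their bound is numerically stronger than ours and holds for single-minded bidders. Ours applies to all mechanisms, randomized or not.

Closest to our method is \citet{pan2024}. Their Lemma~1 shows, for one good, that a high bidder could profitably copy a crowd of lower bids unless the crowd's share becomes small. Our Lemma~\ref{lem:crowd} adapts this idea to bundles and to several crowds at once. We then put it to a different use, as a supply of free bids with which an attacker can disguise herself. They also ask what becomes possible when goods may be wasted. We allow arbitrary waste throughout.

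Other work recovers welfare by weakening the solution concept. It studies equilibria of VCG under false-name bids \citep{alkalay2014,gafni2020}, or bidders who use a refinement of safety-level strategies \citep{gafni2023}. Our result shows that with complements, some such weakening is necessary for a good guarantee. Recent positive results on Sybil-proofness concern divisible goods with budgets \citep{zhang2026} and non-truthful procurement contests \citep{garimidi2026}.

\section{Model}

There is a set $M$ of $m$ indivisible items. A {\bf valuation} is a non-decreasing function $v:2^M\to\mathbb{R}_+$ with $v(\emptyset)=0$. It is {\bf superadditive} if $v(S\cup S')\geq v(S)+v(S')$ for all disjoint $S,S'$. A {\bf profile} $v=(v_i)_{i\in\mathcal N}$ consists of a finite set $\mathcal N\subset\mathbb N$ of bidders and a valuation for each, taken from some domain.

A {\bf (direct) mechanism} maps each profile to a lottery over disjoint bundles $(S_i)_{i\in\mathcal N}$ and to expected payments $(p_i)_{i\in\mathcal N}$. Items may remain unallocated. Bidders are risk neutral, so the payoff of bidder $i$ at the truthful profile is
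\[
U_i(v)=\E[v_i(S_i)]-p_i .
\]

We impose three axioms. The first two say that a truthful bidder does not lose by taking part, and that the mechanism does not pay bidders.

\medskip\noindent{\bf Voluntary participation}: For each profile and each bidder $i$ we have $p_i\leq \E[v_i(S_i)]$.

\medskip\noindent{\bf No subsidies}: For each profile and each bidder $i$ we have $p_i\geq0$.

\medskip
The third says that no bidder gains by changing her report and adding further identities.

\medskip\noindent{\bf Sybil-proofness}: For each profile $v$ on $\mathcal N$, each $i\in\mathcal N$, each finite $\mathcal J\subset\mathbb N$ with $\mathcal J\cap\mathcal N=\{i\}$, and all reports $b=(b_j)_{j\in\mathcal J}$ in the domain,
\[
U_i(v)\geq \E\Big[v_i\Big(\bigcup_{j\in\mathcal J}S_j\Big)\Big]-\sum_{j\in\mathcal J}p_j,
\]
where the bundles and payments on the right are those at the profile $(b,v_{-i})$.

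\begin{remark}
This is the false-name-proofness of \citet{yokoo2004}, required only in expectation over the mechanism's coins. The case $\mathcal J=\{i\}$ is incentive compatibility. Deterministic false-name-proof mechanisms satisfy the axiom, as do lotteries over them. For one good, \citet{pan2024} need only a version with a single Sybil. Our proof uses many Sybils.
\end{remark}

The {\bf welfare} of a mechanism at $v$ is $\SW(v)=\sum_i\E[v_i(S_i)]$, and $\OPT(v)$ is the largest total value of any allocation. A profile {\bf has at most $k$ winners} if some optimal allocation gives non-empty bundles to at most $k$ bidders. Every profile has at most $m$ winners. The {\bf highest value} of a profile is $\max_i v_i(M)$.

A mechanism is {\bf symmetric} if renaming the bidders or permuting the items changes its outcome in the corresponding way. We do not assume symmetry, but we will see that it comes for free.

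\section{Impossibility Result}

We now bound the welfare of every mechanism that satisfies the three axioms.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all sufficiently large $k$, all $m\geq Ck^{5/4}(\ln k)^3$ and all $\bar v>0$. Suppose the domain contains the superadditive valuations with $v(M)\leq\bar v$. If a mechanism satisfies voluntary participation, no subsidies and Sybil-proofness, then there is a profile $v$ with at most $k$ winners and highest value $\bar v$ such that
\[
\SW(v)\leq\frac{200}{\sqrt k}\,\OPT(v).
\]
\end{theorem}

\begin{proof}
Restrict the mechanism to the superadditive valuations with $v(M)\leq \bar v$. Let $J$ be the largest integer such that $T:=J(J+1)$ satisfies $T^2+J\leq k$. For large $k$ we have $\sqrt k/2\leq T\leq\sqrt k$. Suppose, towards a contradiction, that
\begin{equation}\label{eq:assume}
\SW(v)\geq\frac{100}{T}\,\OPT(v)\quad\text{for all $v$ with at most $k$ winners and highest value $\bar v$.}
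\end{equation}
We use the parameters
\[
n=T^2,\qquad \delta=\frac1n,\qquad \zeta=\frac1{T^{3}},\qquad \varepsilon=\frac{1}{24\ln T},\qquad d=\Big\lceil\frac{\sqrt T\,\ln(2n)}{\varepsilon^2}\Big\rceil .
\]
We take $k$ large enough that $T>16$ and $\varepsilon T\geq1$. After rescaling values and payments we may assume $\bar v=3T/2-1$.

We begin with three preparatory lemmas. The first is an averaging argument, given in the Appendix.

\begin{lemma}\label{lem:sym}
If some mechanism on this domain satisfies the three axioms and \eqref{eq:assume}, then a symmetric one does.
\end{lemma}

From now on the mechanism is symmetric, and we treat profiles as multisets of valuations. We say that $g$ {\bf dominates} $f$ if $g$ is superadditive and $(1+\delta)f(S)\leq g(S)$ for all $S$. The second lemma says that a large crowd of dominated bids wins almost nothing.

\begin{lemma}\label{lem:crowd}
Let a profile $B$ contain distinct bidders with valuations $g_1,\dots,g_s$, and let $F_t$ be a finite set of valuations dominated by $g_t$, for $t=1,\dots,s$. For $N=(N_1,\dots,N_s)$, obtain $B[N]$ from $B$ by adding $N_t$ copies of each member of $F_t$, for each $t$. For every integer $N_0\geq1$ there is an $N$ with $\min_tN_t\geq N_0$ such that the added bidders receive a total expected value of at most $\zeta$ in $B[N]$.
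\end{lemma}

\begin{proof}
Let $y_t(N)$ be the total expected value of the copies added for $F_t$, and let $U_t(N)$ be the payoff of the bidder with valuation $g_t$. Let $N'$ be $N$ with coordinate $t$ doubled. This bidder can turn $B[N]$ into $B[N']$ by keeping her bid and adding Sybils. By symmetry, the Sybils receive a reported value of $y_t(N')/2$ in total. By voluntary participation, they pay at most this amount. By domination and superadditivity, their bundles add at least $(1+\delta)y_t(N')/2$ to her value. Sybil-proofness therefore gives
\[
U_t(N)\geq U_t(N')+\tfrac{\delta}{2}\,y_t(N').
\]
Payoffs lie between $0$ and $g_t(M)$. Hence, if the other coordinates are fixed, the sum of $y_t$ over $N_t=2N_0,4N_0,\dots,2^LN_0$ is at most $2g_t(M)/\delta$. The average of $\sum_ty_t$ over the grid $\{2N_0,4N_0,\dots,2^LN_0\}^s$ is thus at most $2\sum_tg_t(M)/(\delta L)$. For large $L$ this is at most $\zeta$.
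\end{proof}

By voluntary participation, any part of such a crowd pays at most $\zeta$.

The third lemma provides many ways of cutting a set in half, such that a random subset of any one half is cut almost evenly by all the other cuts. Its proof is also in the Appendix.

\begin{lemma}\label{lem:halves}
Every set $D$ of $2d$ items has subsets $A_1,\dots,A_n$ of size $d$ with the following property. For each $i$, if $R$ is a uniformly random subset of size $xd$ of $A_i$, or of $D\setminus A_i$, then
\[
\E\Big[\min_{l\neq i}\frac{\min\{|R\cap A_l|,\,|R\setminus A_l|\}}{d}\Big]\geq\frac{1-\varepsilon}{2}\,x-\varepsilon T^{-1/4}\sqrt x .
\]
\end{lemma}

\medskip\noindent{\bf The profiles.}
Fix $T^2+J$ disjoint blocks of $d$ items each. This is possible for a suitable constant $C$, since $(T^2+J)d\leq kd=O(k^{5/4}(\ln k)^3)$. Call $J$ of the blocks $P_1,\dots,P_J$. The other $T^2$ blocks are \emph{ordinary}, and we single out one ordinary block $H$. For $j=1,\dots,J$ and any set $A$ of $d$ items, let
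\[
r_j=\frac{3T}{j(j+1)},\qquad g_j^A(S)=\max\Big\{r_j\frac{|S\cap A|}{d}-1,\;0\Big\}.
\]
These valuations are superadditive. The numbers $r_j$ satisfy
\[
r_1=\frac{3T}{2},\qquad r_J=3,\qquad \sum_{j}r_j<3T,\qquad r_{j-1}-r_j=\frac{2r_j}{j-1}.
\]

For each $j$, apply Lemma~\ref{lem:halves} to $D_j:=H\cup P_j$, and use the resulting sets $A_1,\dots,A_n$ to define $n$ \emph{rival} valuations
\[
\tau_{j,i}(S)=\frac{1}{1+\delta}\,\min_{l\neq i}\,\min\big\{g_j^{A_l}(S),\;g_j^{D_j\setminus A_l}(S)\big\},\qquad i=1,\dots,n.
\]
A minimum of superadditive functions is superadditive, so these belong to the domain. By construction,
\begin{equation}\label{eq:dom}
g_j^{A_i}\text{ and }g_j^{D_j\setminus A_i}\text{ both dominate }\tau_{j,l}\text{ for every }l\neq i.
\end{equation}
Let $\mathcal V$ be the finite set of all valuations obtained from some $\tau_{j,i}$ by permuting the items. Let $\mathcal L_j$ consist of the members of $\mathcal V$ dominated by $g_j^{P_j}$. Let $\mathcal C_j\subseteq\mathcal L_j$ consist of those also dominated by $g_j^H$. Note that $\mathcal L_j$ is invariant under every permutation that fixes the items of $P_j$.

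We define profiles $Q_1,\dots,Q_{J+1}$. Each contains the following bidders.
\begin{itemize}
\item For each ordinary block other than $H$, there is a \emph{small} bidder. She has value $1$ for any bundle containing that block and value $0$ otherwise.
\item For each $t=1,\dots,J$, there is a \emph{large} bidder with valuation $g_t^{P_t}$.
\item There is a \emph{focal} bidder. In $Q_j$ with $j\leq J$ her valuation is $g_j^H$. In $Q_{J+1}$ she is a small bidder for the block $H$.
\item There is a \emph{crowd}. In $Q_j$ with $j\leq J$ it consists of copies of the members of the classes $\mathcal L_1,\dots,\mathcal L_{j-1},\mathcal C_j$. In $Q_{J+1}$ the classes are $\mathcal L_1,\dots,\mathcal L_J$. Each class contributes the same number of copies of each of its members.
\end{itemize}
We choose the numbers of copies for $Q_1,Q_2,\dots$ in turn, by Lemma~\ref{lem:crowd}, with the large bidders as the dominating bidders. We make each number at least $n$ and at least the size of the previous crowd. Since $\mathcal C_j\subseteq\mathcal L_j$, this ensures that
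\begin{equation}\label{eq:nested}
\text{each crowd contains the previous one and receives expected value at most $\zeta$.}
\end{equation}

For $j\leq J$, let $u_j$ be the payoff of the focal bidder in $Q_j$, and let $X_j$ be the random fraction of $H$ that she receives. Put
\[
z_j=\E\big[X_j\,\mathbf 1\{r_jX_j>1\}\big].
\]
The next lemma bounds her payoff from below. She can always imitate the focal bidder of the next profile and supply the missing part of the crowd herself.

\begin{lemma}\label{lem:mimic}
We have $u_J\geq90/T$, and $u_{j-1}\geq u_j+\frac{2}{j-1}\,r_jz_j-\zeta$ for $j=2,\dots,J$.
\end{lemma}

\begin{proof}
Consider $Q_{J+1}$. Its highest value is $r_1-1=\bar v$. Handing the bundle of a crowd member to a large bidder who dominates her does not lower the total value, so the profile has at most $T^2+J\leq k$ winners. Since $\OPT\geq T^2$, assumption \eqref{eq:assume} gives $\SW\geq100T$.

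The profile is invariant under permuting the ordinary blocks. Hence all $T^2$ small bidders receive their blocks with the same probability $x$. The large bidders receive a value of less than $3T$ and the crowd at most $\zeta$. So $T^2x\geq100T-3T-\zeta$, and $x\geq96/T$.

By \eqref{eq:nested}, the focal bidder of $Q_J$ can produce $Q_{J+1}$ by bidding as a small bidder and completing the crowd with Sybils. She then receives $H$, which is worth $r_J-1=2$ to her, with probability at least $x$. She pays at most $x+\zeta$. Thus $u_J\geq x-\zeta\geq90/T$.

In the same way, the focal bidder of $Q_{j-1}$ can produce $Q_j$ by reporting $g_j^H$ and completing the crowd. Her Sybils pay at most $\zeta$. On the event $r_jX_j>1$, her true value exceeds her reported value by $(r_{j-1}-r_j)X_j$, and it is never smaller than her reported value. Thus $u_{j-1}\geq u_j+(r_{j-1}-r_j)z_j-\zeta$.
\end{proof}

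The last lemma is the main step. It shows that the focal bidder keeps at most about half of $r_jz_j$.

\begin{lemma}\label{lem:half}
If $u_j\geq r_j^2/T$, then $u_j\leq\frac{1+5\varepsilon}{2}\,r_jz_j$.
\end{lemma}

\begin{proof}
We drop the index $j$ from $r,u,z,X,D$ and $\tau$. Let $p$ be the payment of the focal bidder in $Q_j$, and let $I=\mathbf 1\{rX>1\}$, so that
\begin{equation}\label{eq:u}
u=rz-\E[I]-p .
\end{equation}

Obtain $B$ from $Q_j$ by deleting the focal bidder, the large bidder $g_j^{P_j}$ and the copies added for $\mathcal C_j$. Then $B$ is invariant under all permutations of $D$. Now consider the profile consisting of $B$ and one bidder for each of $\tau_1,\dots,\tau_n$. Since $\tau_i(S)\leq r|S\cap D|/(2d)$, these $n$ rivals receive a total value of at most $r$. Their payments are non-negative, so some rival $i$ has payoff at most $r/n$.

Let $\sigma$ be a permutation of $D$ that maps $H$ to $A_i$, and hence $P_j$ to $D\setminus A_i$. The image $\sigma(Q_j)$ consists of $B$, the two bids $g_j^{A_i}$ and $g_j^{D\setminus A_i}$, and at least $n$ copies of every member of $\mathcal V$ that both of these bids dominate. By \eqref{eq:dom}, the other $n-1$ rivals can be counted among those copies. Rival $i$ can therefore produce $\sigma(Q_j)$ by submitting the two bids and the missing copies. The copies cost her at most $\zeta$.

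Let $R\subseteq A_i$ and $R'\subseteq D\setminus A_i$ be the items that the two bids receive within their own halves. The profile $Q_j$ is invariant under exchanging $H$ and $P_j$. Hence each of the two bids pays $p$, and both $|R|/d$ and $|R'|/d$ are distributed as $X$. The profile is also invariant under permutations within $H$ and within $P_j$. Hence each of $R$ and $R'$ is uniformly distributed in its half, given its size. Sybil-proofness and the superadditivity of $\tau_i$ give
\begin{equation}\label{eq:rival}
\frac rn\geq\E[\tau_i(R)]+\E[\tau_i(R')]-2p-\zeta .
\end{equation}
Only the marginal distributions of $R$ and $R'$ enter here, so their correlation plays no role.

Write $Y=\min_{l\neq i}\min\{|R\cap A_l|,|R\setminus A_l|\}/d$. Then $(1+\delta)\tau_i(R)=\max\{rY-1,0\}\leq r$. It follows that
\[
\tau_i(R)\geq\mathbf 1\{r|R|/d>1\}\,(rY-1)-\delta r .
\]
Conditioning on $|R|$ and applying Lemma~\ref{lem:halves}, we obtain
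\[
\E[\tau_i(R)]\geq\frac{1-\varepsilon}{2}\,rz-\E[I]-\varepsilon rT^{-1/4}\,\E\big[I\sqrt X\big]-\delta r .
\]
The same bound holds for $R'$. We insert both bounds in \eqref{eq:rival} to bound $p$ from below, and then use \eqref{eq:u}. As $\delta=1/n$ and $\zeta\leq r/n$, the result is
\begin{equation}\label{eq:almost}
u\leq\frac{1+\varepsilon}{2}\,rz+\varepsilon rT^{-1/4}\,\E\big[I\sqrt X\big]+\frac{2r}{n}.
\end{equation}

It remains to bound the last two terms. By \eqref{eq:u} and the hypothesis, $z\geq u/r\geq r/T$. We claim that $\E[I\sqrt X]\leq T^{1/4}z$. If $r\leq\sqrt T$, then $I=1$ implies $X>T^{-1/2}$, so that $I\sqrt X\leq T^{1/4}IX$. If $r>\sqrt T$, then $z\geq T^{-1/2}$, and Jensen's inequality gives $\E[I\sqrt X]\leq\sqrt z\leq T^{1/4}z$. Finally, $z\geq3/T$ and $\varepsilon T\geq1$ give $2r/n\leq\varepsilon rz$. Each of the last two terms in \eqref{eq:almost} is therefore at most $\varepsilon rz$, which proves the lemma.
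\end{proof}

We can now compare the two bounds. Let
\[
\Pi_j=\prod_{t=j+1}^J\frac{t+3}{t-1}=\frac{J(J+1)(J+2)(J+3)}{j(j+1)(j+2)(j+3)}.
\]
Since $(j+2)(j+3)\leq6j(j+1)$, we have $\Pi_j\geq r_j^2/54$. Moreover, $r_j^2/54\leq T^2$ and $T^{-12\varepsilon}=e^{-1/2}$. Therefore
\begin{equation}\label{eq:pi}
\frac{90}{T}\,\Pi_j^{1-6\varepsilon}\geq\frac{90\,e^{-1/2}}{54}\cdot\frac{r_j^2}{T}\geq\frac{r_j^2}{T}.
\end{equation}
We show by downward induction on $j$ that $u_j\geq\frac{90}{T}\Pi_j^{1-6\varepsilon}$. For $j=J$ this is the first part of Lemma~\ref{lem:mimic}. Suppose it holds for some $j\geq2$. By \eqref{eq:pi}, Lemma~\ref{lem:half} applies. Also $u_j\geq9/T$, so $\zeta\leq4\varepsilon u_j/(j-1)$. The second part of Lemma~\ref{lem:mimic} now gives
\[
u_{j-1}\geq u_j\Big(1+\frac{4}{(1+5\varepsilon)(j-1)}\Big)-\zeta\geq u_j\Big(1+\frac{4(1-6\varepsilon)}{j-1}\Big)\geq u_j\Big(\frac{j+3}{j-1}\Big)^{1-6\varepsilon},
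\]
where the last step is Bernoulli's inequality. This completes the induction.

For $j=1$ we conclude that $u_1\geq r_1^2/T=\frac32r_1$. But the focal bidder of $Q_1$ values all the items together at less than $r_1$, and she is not subsidized. This contradiction shows that \eqref{eq:assume} fails. Since $100/T\leq200/\sqrt k$, the theorem follows.
\end{proof}

Taking $k$ to be a small constant multiple of $m^{4/5}/(\ln m)^{12/5}$ expresses the bound in the number of items.

\begin{corollary}\label{cor:items}
Every mechanism for $m$ items and general valuations that satisfies the three axioms obtains, on some profile, at most an $O\big(m^{-2/5}(\ln m)^{6/5}\big)$ fraction of the optimal welfare.
\end{corollary}

If we weaken Sybil-proofness to incentive compatibility, then VCG satisfies all the axioms and is efficient. If we drop voluntary participation and values are at most $\bar v$, then VCG with an entry fee of $\bar v$ per identity is Sybil-proof and efficient, since no attack gains more than $\bar v$. In the next section we keep all three axioms and show that the bound of Theorem~\ref{thm:main} has the right order.

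\section{A Matching Mechanism}

In this section the domain consists of all valuations with $v(M)\leq\bar v$, where $\bar v$ is known. The proof of Theorem~\ref{thm:main} suggests what a good mechanism should do. Bidders should pay at least half of the value they receive, and their chance of being served should be proportional to their value. Standard tools achieve this: VCG over a range of lotteries \citep{dobzinski2009}, with a uniformly random threshold as in \citet{becker1964}.

\begin{example}\label{ex:lottery}
Given reports $b$, the {\bf quadratic lottery} chooses disjoint bundles $(A_i)$ that maximize
\[
\sum_i\varphi_i,\qquad\text{where }\varphi_i=\frac{b_i(A_i)^2}{2\bar v}.
\]
Write $\Phi(b)$ for the maximum. The mechanism draws a single threshold $\theta$ uniformly from $[0,\bar v]$. Bidder $i$ receives $A_i$ if $b_i(A_i)>\theta$, and nothing otherwise. Her expected payment is
\[
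p_i=\varphi_i+c_i,\qquad\text{where }c_i=\Phi(b_{-i})-\sum_{l\neq i}\varphi_l\geq0 .
\]
\end{example}

\begin{theorem}\label{thm:upper}
The quadratic lottery satisfies the three axioms. On every profile with at most $k$ winners and highest value $w$,
\[
\SW(v)\geq\frac{w}{\bar v}\cdot\frac{\OPT(v)}{\sqrt k}.
\]
In particular, let $k$ and $m$ be as in Theorem~\ref{thm:main}. On profiles with at most $k$ winners and highest value at least $\bar v/2$, the best fraction of welfare that can be guaranteed under the three axioms is $\Theta(1/\sqrt k)$.
\end{theorem}

\begin{proof}
Payments are non-negative. A truthful bidder receives expected value $2\varphi_i$, so her payoff is $\Phi(v)-\Phi(v_{-i})\geq0$.

Suppose bidder $i$ submits bids from a set $\mathcal J$ of identities. Let $A=\bigcup_{j\in\mathcal J}A_j$ and $\rho=\sum_{l\notin\mathcal J}\varphi_l$. Let $t\in\mathcal J$ be an identity with the largest reported value $\beta=b_t(A_t)$. None of her identities is served unless $\theta<\beta$, so her expected value is at most $v_i(A)\beta/\bar v$. Adding bids does not lower $\Phi$, so
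\[
c_t\geq\Phi(v_{-i})-\rho-\sum_{j\in\mathcal J\setminus\{t\}}\varphi_j .
\]
Her total payment is at least $c_t+\sum_{j\in\mathcal J}\varphi_j\geq\varphi_t+\Phi(v_{-i})-\rho$. Her payoff is thus at most
\[
\frac{v_i(A)\beta}{\bar v}-\frac{\beta^2}{2\bar v}+\rho-\Phi(v_{-i})\leq\frac{v_i(A)^2}{2\bar v}+\rho-\Phi(v_{-i})\leq\Phi(v)-\Phi(v_{-i}).
\]
This proves Sybil-proofness.

The welfare is $2\Phi(v)$. Assigning all items to a bidder with the highest value shows that $2\bar v\,\Phi(v)\geq w^2$. An optimal allocation with at most $k$ winners shows, by the Cauchy--Schwarz inequality, that $2\bar v\,\Phi(v)\geq\OPT(v)^2/k$. The geometric mean of these two inequalities is the claimed bound. The last statement follows from this bound and Theorem~\ref{thm:main}.
\end{proof}

\section{Extensions}

We record two further settings to which the impossibility applies.

\subsection{Indirect Mechanisms}

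One might tolerate Sybils as long as the outcome is good. This does not help if bidders are to have dominant strategies, by the revelation argument of \citet{yokoo2004} and \citet{pan2024}.

Consider an anonymous mechanism that accepts any finite collection of messages. Suppose each valuation $v$ has a finite list of messages $s(v)$ that is optimal whatever the others send. Define a direct mechanism that sends $s(b)$ on behalf of each report $b$. A Sybil attack with reports $b_1,\dots,b_t$ on the direct mechanism has the same outcome as sending the combined list $s(b_1),\dots,s(b_t)$ to the original one. Hence the direct mechanism is Sybil-proof. If payments are non-negative and the dominant strategies give non-negative payoffs, then Theorem~\ref{thm:main} bounds the welfare that these strategies achieve.

\subsection{Bidders Interested in Few Items}

A valuation \emph{depends on at most $q$ items} if there is a set $A$ with $|A|\leq q$ such that $v(S)=v(S\cap A)$ for all $S$. The loss remains polynomial in this measure of complexity.

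\begin{proposition}
Let $q$ be sufficiently large and $m\geq q^5$. Suppose the domain consists of the superadditive valuations that depend on at most $q$ items. Every mechanism that satisfies the three axioms obtains, on some profile, at most an $O\big((\ln q)^6/q^2\big)$ fraction of the optimal welfare.
\end{proposition}

\begin{proof}
Every valuation in the proof of Theorem~\ref{thm:main} is superadditive and depends on at most $2d$ items. Lemma~\ref{lem:sym} only requires the domain to be closed under permuting items. So we may run that proof with the largest $J$ for which $2d\leq q$, and with $k=T^2+J$. Since $d=\Theta(\sqrt T(\ln T)^3)$, we have $T=\Omega(q^2/(\ln q)^6)$. Since $T\leq d^2$, the construction needs $(T^2+J)d\leq q^5$ items. It yields a profile with $\SW<100\,\OPT/T$.
\end{proof}

\section{Conclusion}

With one good, Sybil-proofness forces the seller to use the efficient auction. With complementary goods, it forces her to give up all but a polynomially small share of the welfare, and lotteries cannot prevent this. We close with the questions that our results leave open.

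Our bounds match in the number of winners, but not in the number of items. On the profiles covered by the last statement of Theorem~\ref{thm:upper}, the optimal loss lies between $m^{2/5-o(1)}$ and $O(\sqrt m)$. The gap arises because the blocks must be large enough for Lemma~\ref{lem:halves}.
\begin{question}
What is the exact exponent of the loss in the number of items?
\end{question}

Our impossibility holds whether or not the scale of values is known, but the mechanism in Example~\ref{ex:lottery} uses this knowledge.
\begin{question}
Can the loss be kept at $O(\sqrt k)$, with no additional factor, when the scale of values is unknown?
\end{question}

The hard profile contains exponentially many losing bidders, and the attacks use similarly many Sybils. This is permitted by the usual definition, but a small cost per identity \citep{mazorra2023} would change the picture.
\begin{question}
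How large is the loss if welfare only has to be guaranteed on profiles with polynomially many bidders, or if Sybils are costly?
\end{question}

Finally, the proof relies on complements. VCG already fails to be Sybil-proof for submodular bidders, where our argument does not apply.
\begin{question}
Is there a Sybil-proof mechanism with a constant welfare guarantee for submodular or subadditive bidders?
\end{question}

\begin{thebibliography}{}

\bibitem[Alkalay-Houlihan and Vetta(2014)]{alkalay2014}
Alkalay-Houlihan, C. and Vetta, A. (2014).
\newblock False-name bidding and economic efficiency in combinatorial auctions.
\newblock In {\em Proceedings of AAAI 2014}.

\bibitem[Becker et~al.(1964)]{becker1964}
Becker, G.~M., DeGroot, M.~H., and Marschak, J. (1964).
\newblock Measuring utility by a single-response sequential method.
\newblock {\em Behavioral Science}, 9(3):226--232.

\bibitem[Dobzinski and Dughmi(2009)]{dobzinski2009}
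Dobzinski, S. and Dughmi, S. (2009).
\newblock On the power of randomization in algorithmic mechanism design.
\newblock In {\em Proceedings of FOCS 2009}.

\bibitem[Gafni et~al.(2020)]{gafni2020}
Gafni, Y., Lavi, R., and Tennenholtz, M. (2020).
\newblock VCG under Sybil (false-name) attacks: A Bayesian analysis.
\newblock In {\em Proceedings of AAAI 2020}, pages 1966--1973.

\bibitem[Gafni and Tennenholtz(2023)]{gafni2023}
Gafni, Y. and Tennenholtz, M. (2023).
\newblock Optimal mechanism design for agents with DSL strategies: The case of Sybil attacks in combinatorial auctions.
\newblock In {\em Proceedings of TARK 2023}, pages 245--259.

\bibitem[Garimidi et~al.(2026)]{garimidi2026}
Garimidi, P., Neuder, M., and Roughgarden, T. (2026).
\newblock Beyond winner-take-all procurement auctions.
\newblock {\em arXiv:2603.27779}.

\bibitem[Hoeffding(1963)]{hoeffding1963}
Hoeffding, W. (1963).
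\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58(301):13--30.

\bibitem[Iwasaki et~al.(2010)]{iwasaki2010}
Iwasaki, A., Conitzer, V., Omori, Y., Sakurai, Y., Todo, T., Guo, M., and Yokoo, M. (2010).
\newblock Worst-case efficiency ratio in false-name-proof combinatorial auction mechanisms.
\newblock In {\em Proceedings of AAMAS 2010}, pages 633--640.

\bibitem[Lehmann et~al.(2006)]{lehmann2006}
Lehmann, B., Lehmann, D., and Nisan, N. (2006).
\newblock Combinatorial auctions with decreasing marginal utilities.
\newblock {\em Games and Economic Behavior}, 55(2):270--296.

\bibitem[Mazorra and Della~Penna(2023)]{mazorra2023}
Mazorra, B. and Della~Penna, N. (2023).
\newblock The cost of Sybils, credible commitments, and false-name proof mechanisms.
\newblock {\em arXiv:2301.12813}.

\bibitem[Pan et~al.(2024)]{pan2024}
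Pan, M., Mazorra, B., Schlegel, C., and Mamageishvili, A. (2024).
\newblock On Sybil-proof mechanisms.
\newblock {\em arXiv:2407.14485}.

\bibitem[Yokoo et~al.(2004)]{yokoo2004}
Yokoo, M., Sakurai, Y., and Matsubara, S. (2004).
\newblock The effect of false-name bids in combinatorial auctions: New fraud in internet auctions.
\newblock {\em Games and Economic Behavior}, 46(1):174--188.

\bibitem[Zhang et~al.(2026)]{zhang2026}
Zhang, C., Li, Y., Shi, E., Zhang, M., Xia, L., and Han, Q. (2026).
\newblock Sybil-proofness of generalized adaptive clinching and implications for blockchain mechanism design.
\newblock {\em arXiv:2610.36629}.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:sym}}

\begin{proof}
For an integer $L$, define a mechanism on profiles with at most $L$ bidders as follows. Give the bidders distinct names drawn uniformly from $\{1,\dots,L\}$, and permute the items uniformly at random. Run the original mechanism on the resulting profile, and translate the outcome back.

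This mechanism is symmetric. It inherits voluntary participation and no subsidies. It also inherits \eqref{eq:assume}, because renaming preserves $\OPT$, the number of winners and the highest value.

Next, consider a Sybil attack whose resulting profile has at most $L$ bidders. Draw names for all bidders in that profile, together with a permutation of the items. The names of the original bidders are then also uniformly distributed, so the same draw can be used to run the mechanism on the truthful profile. For each draw, the Sybil-proofness inequality of the original mechanism applies. Averaging over the draws gives the inequality for the new mechanism.

Finally, we let $L$ grow. The outcome at a fixed profile consists of a distribution on finitely many allocations and payments $p_i\in[0,v_i(M)]$, so it lies in a compact set. Fix a non-principal ultrafilter on $\mathbb N$, and at each profile take the limit of the outcomes along it. Each instance of symmetry, of the three axioms and of \eqref{eq:assume} is a closed condition on the outcomes at one or two profiles, and it holds for all large $L$. It therefore holds in the limit.
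\end{proof}

\section{Proof of Lemma~\ref{lem:halves}}

We use the following result of \citet[Section~6]{hoeffding1963}. If $Z$ counts the marked elements in a uniformly random subset of size $s\geq1$ of a finite set, then for all real $\lambda$ and all $a>0$,
\[
\E\big[e^{\lambda(Z-\E Z)}\big]\leq e^{\lambda^2s/8}\qquad\text{and}\qquad\Pr\big[|Z-\E Z|\geq a\big]\leq2e^{-2a^2/s}.
\]

\begin{proof}
Choose $A_1,\dots,A_n$ independently and uniformly among the subsets of $D$ of size $d$. We have $\varepsilon^2d\geq\sqrt T\ln(2n)>4\ln n$. For $i\neq l$, the probability that $|A_i\cap A_l|$ differs from $d/2$ by at least $\varepsilon d/2$ is thus at most $2e^{-\varepsilon^2d/2}<2/n^2$. By a union bound over the pairs, there is a choice for which this happens for no pair. For this choice and all $i\neq l$, each of the four parts into which $A_i$ and $A_l$ cut $D$ has at least $(1-\varepsilon)d/2$ items.

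Now let $R$ be a uniformly random subset of size $s=xd$ of $A_i$ or of $D\setminus A_i$. The case $s=0$ is trivial. Otherwise, let $Z$ range over the at most $2n$ counts $|R\cap A_l|$ and $|R\setminus A_l|$ with $l\neq i$. Each has mean at least $(1-\varepsilon)s/2$. For $\lambda>0$, Jensen's inequality gives
\[
\E\Big[\max_Z\,(\E Z-Z)\Big]\leq\frac1\lambda\ln\sum_Z\E\big[e^{\lambda(\E Z-Z)}\big]\leq\frac{\ln(2n)}{\lambda}+\frac{\lambda s}{8}.
\]
For the best $\lambda$, the right side equals $\sqrt{s\ln(2n)/2}$. Hence
\[
\frac1d\,\E\Big[\min_ZZ\Big]\geq\frac{1-\varepsilon}{2}\,x-\sqrt{\frac{x\ln(2n)}{2d}}\geq\frac{1-\varepsilon}{2}\,x-\varepsilon T^{-1/4}\sqrt x,
\]
where the last inequality uses the definition of $d$.
\end{proof}

\end{document}
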